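# The energy cost of a pure black hole tone: Ringdown as an optimal spectral filtering problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole (BH) excites each quasinormal mode (QNM) according to the spectrum of the perturbation, so individual modes can be favored by shaping the initial data. In this work we determine how selective this filtering can be. We ask for the least energy that makes a Schwarzschild BH emit a prescribed damped sinusoid of frequency $|\Omega|e^{-i\theta}$, $0<\theta<\pi/2$, when the remainder of the ringdown, including all overtones and the tail, carries energy at most $\delta$. We prove that this energy scales as $\delta^{-\chi}$, up to powers of $\ln(1/\delta)$. The exponent is $\chi=\theta/(\pi-\theta)$ at every QNM frequency, and its reciprocal at every other frequency. The lower bound holds for initial data of any shape, width and location, with no far-field approximation, and explicit chirped pulses attain it. For the fundamental quadrupolar mode $\chi\simeq0.080$, whereas oscillatory Gaussian pulses in the narrow-band scaling limit have an exponent of at least $0.62$. We prove the same optimal exponents for scalar, electromagnetic and gravitational waves incident on any subextremal Kerr BH, apart from explicitly listed exceptional frequencies.

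## I. Introduction

A disturbed black hole (BH) settles down by radiating quasinormal modes (QNMs), damped oscillations whose frequencies are fixed by its mass and spin. In scattering terms, the QNMs are poles of the Green's function. The same function has a branch point at zero frequency, which produces a late-time tail [1,2]. The perturbation decides how strongly each contribution appears [2–4].

Svyatkovskyy Kholyavka et al. [5] described this dependence as spectral filtering. Each amplitude is a weighted Fourier transform of the initial data (ID) at the mode frequency, and the width and carrier frequency of a Gaussian pulse can be tuned to favor a mode. Later work mapped the excitation across this family [6], studied the tail of such pulses [7,8], and found that ID near the light ring suppress the first overtone [9]. Incident waves have also been tailored for total absorption [10], and minimum-energy sources for finitely many amplitudes have been computed in a finite basis of profiles [11]. These studies concern particular pulses or finitely many modes. They leave open whether one QNM can be separated from all the others and from the tail at once, and at what price.

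We answer both questions. Let $\Omega=|\Omega|e^{-i\theta}$, with $0<\theta<\pi/2$. The least energy for which the ringdown equals a given tone of frequency $\Omega$, up to a residual of energy $\delta$, scales as $\delta^{-\chi(\Omega)}$, where

$$
\chi(\Omega)=\begin{cases}\dfrac{\theta}{\pi-\theta}&\text{if }\Omega\text{ is a QNM frequency},\\[2.5ex]\dfrac{\pi-\theta}{\theta}&\text{otherwise.}\end{cases}\tag{1}
$$

Thus any such tone can be produced to any accuracy, and none can be produced exactly. The QNMs are precisely the tones whose exponent is below one. This gives the selection rule of Ref. [5] an optimal form that applies to all ID and to the complete ringdown signal.

The analytic tool is the classical two-constants theorem [12]. Power laws governed by harmonic measure, with complex powers as extremal functions, are known in the stability theory of analytic continuation [13,14]. We also use monodromy, which has a long history in BH scattering [15,16], and the continuation of the Green's function through its cut [17]. Our contribution is to reduce mode selection to a continuation problem on that second sheet, and to construct perturbations that attain the resulting bound.

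Section II formulates the problem and Sec. III introduces the chirped ID. Section IV derives matching bounds. Section V states the selection rule and compares it with Gaussian pulses. Section VI treats Kerr BHs, and Sec. VII discusses the scope of the results. We set $G=c=M=1$.

## II. Black Hole Response as a Control Problem

Axial gravitational perturbations of a Schwarzschild BH, with fixed $\ell\ge2$, obey the Regge–Wheeler equation

$$
\partial_x^2\Psi-\partial_t^2\Psi-V\Psi=0,\qquad V=\Big(1-\frac2r\Big)\Big(\frac{\ell(\ell+1)}{r^2}-\frac6{r^3}\Big),\tag{2}
$$

where $x=r+2\ln(r/2-1)$. The potential is positive, bounded and integrable in $x$. We write $u=t-x$, $v=t+x$ and $\hat y(\omega)=\int y(u)e^{i\omega u}du$. The norms of $L^2(\mathbb R)$ and $L^2(0,\infty)$ are $\|\cdot\|$ and $\|\cdot\|_+$.

### A. Green's function solution and the cost of a waveform

We call smooth real ID $(\Psi,\partial_t\Psi)=(\Psi_0,\Pi_0)$ *admissible* if they are posed at $t=-L$ and supported in $|x|\le L$, for some $L>0$. Since $L$ is arbitrary, this only fixes the clock: a light ray from any point of the support reaches $x=0$ by $t=0$. The ringdown is the signal at $u>0$.

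The energy and the signal at future null infinity are

$$
E=\frac12\int\big(\Pi_0^2+\Psi_0'^2+V\Psi_0^2\big)dx,\qquad y(u)=\lim_{x\to\infty}\partial_t\Psi(u+x,x).
$$

Energy conservation gives $\|y\|^2\le E$.

We normalize the ingoing radial solution by

$$
\psi_{\rm in}\sim\begin{cases}e^{-i\omega x}/\Gamma(1-4i\omega),&x\to-\infty,\\ A_{\rm in}e^{-i\omega x}+A_{\rm out}e^{i\omega x},&x\to+\infty.\end{cases}
$$

The Gamma function removes the poles of the Frobenius series at the horizon, so $\psi_{\rm in}$ is entire in $\omega$. The Green's function solution [2] is

$$
\hat y=\frac{H}{A_{\rm in}},\qquad H(\omega)=\frac{e^{-i\omega L}}2\int\psi_{\rm in}\,(\Pi_0-i\omega\Psi_0)\,dx .\tag{3}
$$

The function $H$ is entire. At a QNM frequency it is, up to normalization, the exact overlap $T_n$ of Ref. [5].

Distant ingoing ID describe a wave sent from past null infinity with profile $f(v)=\partial_v\Psi$. For such a wave,

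$$
E=\|f\|^2,\qquad \hat y=R\hat f,\qquad R=A_{\rm out}/A_{\rm in},\qquad |R|\le1\ \text{ for real }\omega.\tag{4}
$$

Appendix A shows that every real $f\in L^2$ vanishing for $v>0$ is a limit of admissible ID, in both energy and signal.

As the target waveform we take

$$
p(u)=\mathrm{Re}\sum_{j}c_je^{-i\Omega_ju}\quad(u>0),\qquad p(u)=0\quad(u<0).\tag{5}
$$

The sum is finite, $c_j\neq0$, and the $\Omega_j$ are distinct points of the open fourth quadrant. The *cost* of $p$ at accuracy $\delta$ is

$$
\mathcal E_p(\delta)=\inf\big\{E:\ \text{admissible ID with }\|y-p\|_+^2\le\delta\big\}.\tag{6}
$$

This definition involves no mode expansion or fit.

### B. The two continuations of the incidence amplitude

The amplitude $A_{\rm in}$ can be continued into the lower half-plane from the positive or from the negative real axis. We call the results $A_+$ and $A_-$. Each is continued through the usual cut, up to the opposite real half-axis. The functions $A_\pm$ and $A_{\rm out}$ are holomorphic near every $\omega\ne0$ with $\mathrm{Im}\,\omega\le0$. The QNM frequencies in the fourth quadrant are the zeros of $A_+$.

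**Lemma 1.** (a) At a QNM frequency $\Omega$ with $\mathrm{Re}\,\Omega>0$, both $A_-(\Omega)$ and $A_{\rm out}(\Omega)$ are nonzero. (b) The function $J=A_{\rm out}(A_+-A_-)$ is not identically zero.

Part (a) says that a QNM is never also a pole on the adjacent sheet. Part (b) expresses the presence of the branch cut. Both are proved in Appendix B.

We work in the half-annulus

$$
D_\rho=\{\rho^{-1}<|\omega|<\rho,\ \mathrm{Im}\,\omega<0\},
$$

with $\rho$ large enough that it contains the target frequencies. Its boundary consists of two arcs and the real segments $I_\pm=\pm[\rho^{-1},\rho]$. We write $\gamma=|\mathrm{Im}\,\omega|$. The letter $K$ denotes positive constants that may depend on $\ell$, the target and auxiliary parameters such as $\rho$. They never depend on the ID, on $L$, on $\delta$, or on the chirp parameter $\tau$ introduced below.

On $\overline{D_\rho}$, Gronwall's inequality and the integrability of $V$ give $|\psi_{\rm in}|+|\psi_{\rm in}'|\le Ke^{\gamma|x|}$. The radial equation gives

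$$
\omega^2\int\psi_{\rm in}\Psi_0\,dx=\int(\psi_{\rm in}'\Psi_0'+V\psi_{\rm in}\Psi_0)\,dx .
$$

Applying the Cauchy–Schwarz inequality to Eq. (3), we obtain

$$
|H|^2\le KE\,e^{-2\gamma L}\int_{-L}^{L}e^{2\gamma|x|}dx\le KE/\gamma .\tag{7}
$$

This bound is uniform in the position and width of the ID.

## III. Spectral Control via Chirped Initial Data

The pulses of Ref. [5] are oscillatory Gaussians in space. We use oscillatory Gaussians in the *logarithm of the frequency*, a shape known from the analysis of animal sonar [18]. For a tone $\Omega=|\Omega|e^{-i\theta}$, a small $\eta>0$ and a large $\tau$, let

$$
\Phi_\pm(\omega)=\exp\Big[\mp i\tau\zeta-\frac{\eta\tau}{\pi^2}\zeta^2\Big],\qquad\zeta=\ln\frac\omega\Omega .\tag{8}
$$

Both functions equal one at $\Omega$. The leading phase $\omega^{-i\tau}$ of $\Phi_+$ describes a chirp whose instantaneous frequency $\tau/|v|$ rises as $v\to0^-$.

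Write $\zeta=\xi+i\beta$, so that $\theta-\pi\le\beta\le\theta$ in the lower half-plane. Then

$$
\ln|\Phi_\pm|=\tau\big[\pm\beta+\eta(\beta^2-\xi^2)/\pi^2\big].
$$

Choose $\rho$ so that $\eta\xi^2\ge\pi^3$ on both arcs. With $\theta_+=\theta$ and $\theta_-=\pi-\theta$, it follows that

$$
|\Phi_\pm|\le\begin{cases}e^{\tau(\theta_\pm+\eta)}&\text{on }I_\pm,\\ e^{-\tau(\theta_\mp-\eta)}&\text{on }\partial D_\rho\setminus I_\pm .\end{cases}\tag{9}
$$

Thus $\Phi_+$ is analytic in the lower half-plane while containing almost only positive frequencies. The same property of complex powers underlies Unruh's construction of positive-frequency modes [19].

To pass to the time domain, let $I$ be one of $I_\pm$. Suppose that $F$ is meromorphic near $\overline{D_\rho}$, has no pole on the boundary, and satisfies $|F|\le\varepsilon$ on $\partial D_\rho\setminus I$. The residue theorem gives

$$
\frac1{2\pi}\int_IFe^{-i\omega t}d\omega=-i\sum_{D_\rho}\mathrm{Res}\big(Fe^{-i\omega t}\big)+e(t),\qquad\|e\|_+\le K\varepsilon .\tag{10}
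$$

Indeed, Plancherel's theorem controls the other segment, and each arc contributes at most $K\varepsilon/(1+t)$ for $t>0$.

## IV. Analytical Framework: Selectivity as a Harmonic Measure

### A. A lower bound for arbitrary initial data

Let $\mu_+$, $\mu_-$ and $\mu_0$ be the harmonic measures of $I_+$, $I_-$ and the two arcs, seen from $\Omega\in D_\rho$. They sum to one. In the variable $\ln\omega$ the domain is a rectangle of width $\pi$ and length $2\ln\rho$, so $\mu_0=O(1/\rho)$. Comparison with the harmonic function $|\arg\omega|/\pi$ then gives

$$
\mu_-=\frac\theta\pi+O(1/\rho),\qquad\mu_+=1-\frac\theta\pi+O(1/\rho).\tag{11}
$$

Let $Z$ belong to the Hardy class $H^2(D_\rho)$. Suppose that $\|Z\|_{L^2(I_\pm)}\le N_\pm$, and that $|Z|\le N_0\gamma^{-1/2}$ on the arcs. Then

$$
|Z(\Omega)|\le K\,N_+^{\mu_+}N_-^{\mu_-}N_0^{\mu_0}.\tag{12}
$$

To see this, bound $\ln|Z(\Omega)|$ by the boundary average of $\ln|Z|$ with respect to harmonic measure. This measure has bounded density. Jensen's inequality then handles the two segments, and $\ln\gamma$ is integrable on the arcs.

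Now take admissible ID with $\|y-p\|_+^2\le\delta$. The transform of the early signal,

$$
G(\omega)=\int_{-\infty}^0y\,e^{i\omega u}du,
$$

is a Hardy function in the lower half-plane, with $|G|^2\le E/(2\gamma)$. The transform of the target is

$$
\hat p=\frac i2\sum_j\Big(\frac{c_j}{\omega-\Omega_j}+\frac{\bar c_j}{\omega+\bar\Omega_j}\Big).
$$

Let $Q=\prod_j(\omega-\Omega_j)(\omega+\bar\Omega_j)$, and define

$$
Z_\pm=Q\,\big[H-A_\pm(G+\hat p)\big].\tag{13}
$$

These functions belong to $H^2(D_\rho)$. Their values at the target frequencies do not depend on the ID:

$$
Z_\pm(\Omega_j)=-\tfrac i2\,c_j\,Q'(\Omega_j)\,A_\pm(\Omega_j).\tag{14}
$$

On $I_\pm$ we have $H=A_\pm\hat y$, so $Z_\pm=QA_\pm(\hat y-G-\hat p)$. The last factor is the transform of the residual on $u>0$. Hence $\|Z_\pm\|_{L^2(I_\pm)}^2\le K\delta$.

On the opposite segment $H=A_\mp\hat y$, and the squared norm of $Z_\pm$ is at most $K(E+|c|^2)$, where $|c|^2=\sum_j|c_j|^2$. By Eq. (7), the same bound holds for $\gamma|Z_\pm|^2$ on the arcs. Equations (12) and (14) therefore give

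$$
|c_jA_\pm(\Omega_j)|^2\le K\,\delta^{\mu_\pm}\big(E+|c|^2\big)^{1-\mu_\pm},\tag{15}
$$

with $K$ independent of the amplitudes.

If $\Omega_j$ is not a QNM frequency, then $A_+(\Omega_j)\ne0$ and we use the upper sign. If it is one, Lemma 1(a) lets us use the lower sign. In either case,

$$
E+|c|^2\ge K^{-1}\delta^{-\mu_\pm/(1-\mu_\pm)} .
$$

By Eq. (11), the exponent tends to $\chi(\Omega_j)$ as $\rho\to\infty$. Consequently $\mathcal E_p(\delta)\ge\delta^{-\chi(\Omega_j)+o(1)}$ for every $j$.

### B. Attaining the bound at a quasinormal frequency

We first produce a complex tone $ce^{-i\Omega u}$ with $A_+(\Omega)=0$. Take the incident spectrum

$$
\hat f_0(\omega)=\frac{ic}{A_{\rm out}(\Omega)}\,\frac{A_+(\omega)}{\omega-\Omega}\,\Phi_+(\omega)\quad\text{on }I_+,\tag{16}
$$

and $\hat f_0=0$ elsewhere. The factor $A_+$ cancels the other poles of the response. The chirp makes the contribution of the remaining contour small.

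The right side of Eq. (16) has no pole in $D_\rho$. Equations (9) and (10) thus give

$$
\|f_0\|_+\le Ke^{-\tau(\pi-\theta-\eta)} .
$$

The outgoing spectrum is supported on $I_+$, where it equals

$$
R\hat f_0=ic\,\frac{A_{\rm out}(\omega)}{A_{\rm out}(\Omega)}\,\frac{\Phi_+(\omega)}{\omega-\Omega}.
$$

This expression has a single pole in $D_\rho$, with residue $ic$. By Eq. (10), the signal differs from $ce^{-i\Omega u}$ by at most $Ke^{-\tau(\pi-\theta-\eta)}$ in $\|\cdot\|_+$.

Finally, let $f$ be $f_0$ with its part at $v>0$ removed. Since $|R|\le1$, this changes the signal by at most $\|f_0\|_+$. The resulting wave has

$$
E\le Ke^{2\tau(\theta+\eta)},\qquad\|y-ce^{-i\Omega u}\|_+^2\le Ke^{-2\tau(\pi-\theta-\eta)} .\tag{17}
$$

Eliminating $\tau$ and letting $\eta\to0$ gives the exponent $\theta/(\pi-\theta)$. The argument does not require the QNM to be simple.

### C. Beyond the quasinormal spectrum

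If $\Omega$ is not a QNM frequency, we use both half-axes. By Lemma 1(b), the functions

$$
a_\pm=\mp\frac{A_\mp}{J}\,\frac{ic}{\omega-\Omega}
$$

are meromorphic. They satisfy

$$
A_+a_++A_-a_-=0,\qquad A_{\rm out}(a_++a_-)=\frac{ic}{\omega-\Omega}.\tag{18}
$$

Let $\Theta_\pm$ be $\Phi_\pm$ times the principal part of $a_\pm/\Phi_\pm$ at $\Omega$. Then $\Theta_\pm-a_\pm$ is regular at $\Omega$, and $\Theta_\pm$ has no other pole. The coefficients of the principal part are polynomials in $\tau$, so $\Theta_\pm$ obeys Eq. (9) up to a factor $\tau^K$.

Set $\hat f_0=A_\pm\Theta_\pm$ on $I_\pm$, and $\hat f_0=0$ elsewhere. The outgoing spectrum on $I_\pm$ is $A_{\rm out}\Theta_\pm$. Apply Eq. (10) to each segment and add the results. By Eq. (18), the residues cancel in the incident wave and sum to $ce^{-i\Omega u}$ in the signal. Truncating at $v=0$ as before, and using $\theta<\pi-\theta$, we find

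$$
E\le\tau^Ke^{2\tau(\pi-\theta+\eta)},\qquad\|y-ce^{-i\Omega u}\|_+^2\le\tau^Ke^{-2\tau(\theta-\eta)} .\tag{19}
$$

The exponent is now $(\pi-\theta)/\theta$.

For the target (5), we add the waves constructed for the individual tones and take the real part. Appendix A converts the result into admissible ID.

## V. Results

### A. The sharp selection rule

Section IV proves that $\mathcal E_p(\delta)=\delta^{-\max_j\chi(\Omega_j)+o(1)}$. Appendix C reduces the error to logarithmic factors by letting $\rho$ grow with $\ln(1/\delta)$.

**Theorem 1.** Fix $\ell\ge2$ and a target (5), and let $\chi=\max_j\chi(\Omega_j)$, with $\chi(\Omega)$ given by Eq. (1). There is a constant $K$ such that, for all sufficiently small $\delta$,

$$
\delta^{-\chi}\,[\ln(1/\delta)]^{-K}\le\mathcal E_p(\delta)\le\delta^{-\chi}\,[\ln(1/\delta)]^{K}.\tag{20}
$$

The upper bound is achieved by purely ingoing ID far from the BH.

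In particular, placing the ID near the light ring or the horizon cannot improve the exponent. Starting the ringdown at another fixed time $u_0$ cannot do so either. That change multiplies $H$ and $A_{\rm out}$ by $e^{-i\omega u_0}$ and affects only the constants.

Setting $\delta=0$ in Eq. (15) shows that no admissible ID produce a signal exactly of the form (5). The same equation limits the purity of every ringdown. Suppose that subtracting a QNM of amplitude $c$ leaves a residual of energy $\delta\le E$. Then, for every $\eta>0$,

$$
\frac\delta E\ge K_\eta^{-1}\Big(\frac{|c|^2}E\Big)^{\pi/\theta+\eta},\tag{21}
$$

where $K_\eta$ depends only on $\eta$ and the mode.

Inserting the standard $\ell=2$ frequencies, as listed in Ref. [6], into Eq. (1) gives the following exponents.

| $n$ | $\omega_n$ | $\theta$ | $\chi$ at the QNM | $\chi$ for a non-QNM tone with the same $\theta$ |
|---|---|---|---|---|
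| 0 | $0.3737-0.0890i$ | 0.234 | 0.080 | 12.4 |
| 1 | $0.3467-0.2739i$ | 0.669 | 0.270 | 3.70 |
| 2 | $0.3011-0.4783i$ | 1.009 | 0.473 | 2.11 |
| 3 | $0.2515-0.7051i$ | 1.228 | 0.642 | 1.56 |

### B. Comparison with oscillatory Gaussian data

Sent from infinity, the pulses of Refs. [5,6] have the profile

$$
f(v)\propto\frac{d}{dv}\Big\{e^{-(v-v_0)^2/2\sigma^2}\cos[\nu(v-v_0)]\Big\}.\tag{22}
$$

We consider the narrow-band limit $\sigma\to\infty$ with $v_0=-d\sigma^2$, for arbitrary fixed $d,\nu>0$. In this scaling the mode amplitude, the tail and the trailing edge of the pulse are all exponential in $\sigma^2$. A Gaussian never switches off, so we count the part arriving after $v=0$ as residual. For the chirps of Sec. IV that part is zero.

**Proposition 1.** Let $\Omega$ be a simple QNM frequency with $q=\tan\theta\le1/3$. Normalize $\|f\|=1$, choose any amplitudes $c(\sigma)$, and set

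$$
\epsilon=\|y-\mathrm{Re}(ce^{-i\Omega u})\|_++\|f\|_+ .
$$

If $\epsilon\to0$ as $\sigma\to\infty$, then $|c|\le\epsilon^{2q/(1+q)-o(1)}$.

The proof is in Appendix D. Rescaling the tone to unit amplitude gives $E=|c|^{-2}$ and $\delta=\epsilon^2/|c|^2$. As $\delta\to0$, therefore,

$$
E\ge\delta^{-\chi_G+o(1)},\qquad\chi_G=\frac{2\tan\theta}{1-\tan\theta}.\tag{23}
$$

For the fundamental quadrupolar mode $\chi_G\simeq0.625$, almost eight times the optimal exponent. No choice of $\nu$ or $d$ closes this gap.

## VI. Extension to Rotating Black Holes

### A. The scattering operator

Consider a Kerr BH with $|a|<1$, and complex waves of spin weight $s\in\{0,-1,-2\}$ and azimuthal number $m$. For $s=-2$ we also fix the parity under equatorial reflection. The incident and outgoing fields $f(v,\vartheta)$ and $y(u,\vartheta)$ are normalized so that their squared $L^2$ norms, including the angular integral, are their energies. We identify their opposite spin weights by $\vartheta\to\pi-\vartheta$.

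The spheroidal operator is

$$
\Lambda(\omega)=\Lambda(0)+a^2\omega^2\sin^2\vartheta+2as\omega\cos\vartheta-2am\omega .
$$

Here $\Lambda(0)$ is self-adjoint, with simple eigenvalues $(\ell-s)(\ell+s+1)$. Separation of variables and the Teukolsky–Starobinsky identities [20,21] give, up to a constant phase,

$$
\hat y=R\hat f,\qquad R=\mathcal N(\omega)\,\frac{B^{\rm ref}}{B^{\rm inc}}\big(\omega,\Lambda(\omega)\big).\tag{24}
$$

The functions $B^{\rm inc}(\omega,\lambda)$ and $B^{\rm ref}(\omega,\lambda)$ are the amplitudes at infinity of the ingoing Teukolsky solution with separation constant $\lambda$. For $s=0,-1,-2$ respectively,

$$
\mathcal N=1,\qquad\frac{\mathcal D}{(2\omega)^2},\qquad\frac{\mathcal D\pm12i\omega}{(2\omega)^4}.
$$

The operator $\mathcal D$ is the angular Teukolsky–Starobinsky operator composed with the reflection. It is polynomial in $\omega$ and commutes with $\Lambda$. The sign depends on the parity and plays no role below.

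Superradiance allows $\|R\|>1$. However, the reflected energy fraction is bounded uniformly in real $\omega$, $\ell$ and $m$, by Theorem 2B of Ref. [22]. This bound replaces $|R|\le1$.

Let $r_\pm$ be the horizon radii, and set $k_\pm=(2r_\pm\omega-am)/(r_+-r_-)$. Then $k_+=(\omega-m\Omega_H)/(2\kappa)$, where $\Omega_H$ and $\kappa$ are the angular velocity and surface gravity of the horizon. We divide the ingoing solution by $\Gamma(1-s-2ik_+)$. As in Sec. II B, $B^{\rm ref}$ and the two continuations $B^{\rm inc}_\pm$ are then holomorphic for $\mathrm{Im}\,\omega\le0$, $\omega\ne0$, and entire in $\lambda$.

### B. The selection rule with angular coupling

**Theorem 2.** Let $\mathrm{Im}\,\Omega<0$ and $\mathrm{Re}\,\Omega\ne0$, and let $S\neq0$ satisfy $\Lambda(\Omega)S=\lambda_0S$. Assume that $\Omega\notin m\Omega_H+i\kappa\mathbb Z$ and that $\mathcal N(\Omega)S\neq0$. Let $\theta$ be the angle between $\Omega$ and the nearest real half-axis. Among incident waves vanishing for $v>0$, with arbitrary dependence on $\vartheta$, the infimum of the energy subject to $\|y-Se^{-i\Omega u}\|_+^2\le\delta$ is $\delta^{-\chi+o(1)}$. Here $\chi=\theta/(\pi-\theta)$ if $(\Omega,S)$ is a QNM, and $\chi=(\pi-\theta)/\theta$ otherwise.

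The two assumptions exclude the horizon frequencies and the algebraically special ones.

*Proof.* Take $\mathrm{Re}\,\Omega>0$. In the other case the two signs exchange roles.

Individual spheroidal harmonics have branch points at complex $\omega$, so we treat finitely many of them together. For fixed $\rho$, the difference $\Lambda(\omega)-\Lambda(0)$ is uniformly bounded on $|\omega|\le\rho+1$, while the spectral gaps of $\Lambda(0)$ grow without bound. A circle $\mathcal C$ centered at zero and passing through the middle of a sufficiently high gap therefore encloses $\lambda_0$, and avoids the spectrum for all these $\omega$. Its Riesz projector $P(\omega)$ is holomorphic and has finite rank. Define

$$
\mathsf A_\pm=\oint_{\mathcal C}\frac{d\lambda}{2\pi i}\,\frac{B^{\rm inc}_\pm(\omega,\lambda)}{\lambda-\Lambda(\omega)},\qquad
\mathsf A_{\rm out}=\mathcal N\oint_{\mathcal C}\frac{d\lambda}{2\pi i}\,\frac{B^{\rm ref}(\omega,\lambda)}{\lambda-\Lambda(\omega)} .
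$$

These operators commute and are holomorphic near $\overline{D_\rho}$. They satisfy

$$
\mathsf A_\pm R=R\mathsf A_\pm=\mathsf A_{\rm out}\ \text{ on }I_\pm,\qquad\mathsf A_\pm(\Omega)S=B_\pm^{\rm inc}(\Omega,\lambda_0)S .\tag{25}
$$

Appendix B proves the Kerr form of Lemma 1. At a QNM, $B_-^{\rm inc}$ and $B^{\rm ref}$ are nonzero. Moreover, $\mathsf J=\mathsf A_{\rm out}(\mathsf A_+-\mathsf A_-)$ has a meromorphic inverse on the range of $P$.

For the lower bound, let $\hat p=iS/(\omega-\Omega)$ and

$$
Z_\pm=(\omega-\Omega)\big[\mathsf A_{\rm out}\hat f-\mathsf A_\pm(G+\hat p)\big].
$$

Both $\hat f$ and $G$ are Hardy functions of norm at most $KE^{1/2}$. By Eq. (25), $Z_\pm$ obeys the boundary estimates of Sec. IV A, and $Z_\pm(\Omega)=-iB^{\rm inc}_\pm(\Omega,\lambda_0)S$. Applying Eq. (12) to its component along $S$ gives the lower bound.

For the upper bound at a QNM, note that the eigenspaces of the spheroidal equation are one-dimensional. Hence $\mathsf A_{\rm out}(\Omega)S=bS$, and $b\ne0$ by the assumptions. Replace Eq. (16) by

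$$
\hat f_0=\frac{i\,\Phi_+(\omega)}{b\,(\omega-\Omega)}\,\mathsf A_+(\omega)S\quad\text{on }I_+ .
$$

This expression is regular at $\Omega$, and the outgoing spectrum has residue $iS$. Section IV B then applies unchanged.

Otherwise, use $a_\pm=\mp\mathsf A_\mp\mathsf J^{-1}P\hat p$ in Sec. IV C. The second identity in Eq. (18) now has right side $P\hat p$. This has the same principal part as $\hat p$, because $P(\Omega)S=S$. In both cases the boundedness of $R$ controls the truncation error in all multipoles together. ∎

## VII. Discussion and Conclusion

We have determined the limiting selectivity of the BH spectral filter. Any oscillatory Schwarzschild QNM can be isolated from all other modes and from the tail, at a cost whose exponent depends only on the argument of its frequency. Rotation enters the exponent only through that frequency.

The branch cut has two roles. It prevents a perfectly pure tone, because a QNM pole is absent from the adjacent sheet. It also lets the BH imitate tones outside its spectrum, because the two continuations of the response can be made to interfere. The harmonic measures of the two real half-axes give the two reciprocal exponents. The jump at a QNM is compatible with continuity at finite $\delta$, since the stronger bound in Eq. (15) has a prefactor that vanishes there.

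The results are asymptotic statements in linear theory. We have not determined the optimal power of the logarithm in Eq. (20), or the accuracy at which chirps first outperform Gaussians. For Kerr we have treated incident waves and obtained the exponent without the logarithmic refinement. Purely imaginary frequencies are not covered.

## Appendix A: Incident waves as limits of purely ingoing initial data

Derivatives of functions $\phi\in C_c^\infty(-\infty,0)$ are dense in $L^2(-\infty,0)$, since a function orthogonal to all of them is constant. As $|R|\le1$, it suffices to treat $f=\phi'$.

For large $L$, the ID $\Psi_0=\phi(x-L)$ and $\Pi_0=\phi'(x-L)$ are admissible, and their energy tends to $\|f\|^2$. Insert the large-$x$ form of $\psi_{\rm in}$ in Eq. (3) and integrate by parts. This gives $H\to A_{\rm out}\hat f$ for every real $\omega\neq0$.

The free wave $\phi(t+x)$ solves Eq. (2) up to a source whose $L^2$ norm is $O(t^{-2})$ as $t\to-\infty$. By Duhamel's formula, the solutions launched at $-L$ and at $-L'<-L$ differ by $O(1/L)$ in the energy norm. Their signals therefore converge in $L^2$, and the limit has transform $R\hat f$.

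## Appendix B: Monodromy and the proof of Lemma 1

Let $\psi_{\rm up}\sim e^{i\omega x}$ be the solution that is recessive along $\arg r=\pi/2-\arg\omega$. By the standard theory of irregular singular points [23], it is holomorphic on the logarithmic cover of $\omega\ne0$.

For $\omega=|\omega|e^{-i\varphi}$, with $0\le\varphi\le\pi$, denote its values at the arguments $-\varphi$, $2\pi-\varphi$ and $\pi-\varphi$ by $\psi^+_{\rm up}$, $\psi^-_{\rm up}$ and $\psi_{\rm down}$. Continuation from the two real half-axes gives

$$
\psi_{\rm in}=A_\pm\psi_{\rm down}+A_{\rm out}\psi_{\rm up}^\pm .\tag{B1}
$$

The coefficients are Wronskians divided by $2i\omega$, and so are holomorphic. The rays defining $\psi_{\rm up}^\pm$ differ by a full turn. Uniqueness of the recessive solution implies

$$
\psi^+_{\rm up}(re^{2\pi i})=e^{-4\pi\omega}\,\psi^-_{\rm up}(r)\qquad\text{for large }|r| .\tag{B2}
$$

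*Part (a).* Off the imaginary axis $\psi_{\rm in}\not\equiv0$, so $A_+(\Omega)=0$ forces $A_{\rm out}(\Omega)\ne0$. Suppose that also $A_-(\Omega)=0$. Equation (B1) then gives $\psi_{\rm up}^+=\psi_{\rm up}^-\propto\psi_{\rm in}$.

By Eq. (B2), a large circuit multiplies $\psi_{\rm in}$ by $e^{-4\pi\Omega}$. A circuit around $r=2$ multiplies it by $e^{4\pi\Omega}$. A circuit around the only other singular point, $r=0$, must therefore multiply it by $e^{-8\pi\Omega}$. The indicial exponents at $r=0$ are $3$ and $-1$, so this factor equals one. That requires $\mathrm{Re}\,\Omega=0$, a contradiction.

*Part (b).* We use two known low-frequency results, which hold in Schwarzschild and in Kerr. First, the reflected energy fraction of each multipole tends to one as $\omega\to0$ [24]. Thus $A_{\rm out}\not\equiv0$. Second, the monodromy around a large circle has eigenvalues $e^{\pm2\pi i\nu_\ell}$, where the renormalized angular momentum satisfies $\nu_\ell=\ell+O(\omega^2)$ [25].

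If $J\equiv0$, Eq. (B1) gives $\psi^+_{\rm up}\equiv\psi^-_{\rm up}$. Then $e^{-4\pi\omega}$ is a monodromy eigenvalue for all small $\omega>0$. This is impossible, since both eigenvalues are $1+O(\omega^2)$.

*Kerr.* Equations (B1) and (B2) hold for the Teukolsky equation with integer $s$. The ingoing exponent at $r_+$ is $-s-ik_+$. The exponents at $r_-$ are $-ik_-$ and $-s+ik_-$. Since $k_+-k_-=2\omega$, a common zero of $B_\pm^{\rm inc}$ with nontrivial ingoing solution requires

$$
e^{2\pi(k_--2k_+)}=e^{\pm2\pi k_-}.
$$

The upper sign gives $\omega\in m\Omega_H+i\kappa\mathbb Z$, and the lower sign gives $\mathrm{Re}\,\omega=0$. Theorem 2 excludes both. Its assumptions also ensure that the ingoing solution is nontrivial, so $B^{\rm ref}\neq0$ at a QNM.

For real $\omega>0$, the determinant of $\mathsf J$ on the range of $P$ is a finite product over multipoles. Each factor is real analytic on $(0,\infty)$, and is not identically zero by the argument for part (b). Hence $\mathsf J$ has a meromorphic inverse on that range.

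## Appendix C: Logarithmic accuracy

### 1. Growth of the amplitudes

There is a constant $K_0$ such that, for all $\omega\neq0$ with $\mathrm{Im}\,\omega\le0$,

$$
\big(|\psi_{\rm in}|+|\psi'_{\rm in}|\big)_{x=0}+|A_\pm|+|A_{\rm out}|\le K_0\Big(\frac{e^{|\omega|}}{|\omega|}\Big)^{K_0}(2+|\omega|)^{K_0\gamma}.\tag{C1}
$$

To prove this, use the convergent expansion $V=\sum_{j\ge1}V_je^{jx/2}$ near the horizon. It gives

$$
\Gamma(1-4i\omega)\psi_{\rm in}=e^{-i\omega x}\sum_{k\ge0}b_ke^{kx/2},\qquad\tfrac14k(k-4i\omega)b_k=\sum_{j=1}^kV_jb_{k-j},
$$

with $b_0=1$. Outside the discs $|k-4i\omega|<1/4$, $k\geq1$, induction gives $|b_k|\le K^k$ uniformly in $\omega$. The series and its derivative are thus bounded at a fixed, sufficiently negative $x$. Transport to any other fixed $x$ costs a factor $Ke^{K|\omega|}$, by Gronwall's inequality. Stirling's formula bounds $1/\Gamma(1-4i\omega)$ by $Ke^{K|\omega|}(2+|\omega|)^{4\gamma}$. The maximum principle extends the resulting estimate into the discs.

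For each solution defined at infinity, write $\psi_{\rm up}=e^{i\omega x}h$. Along its recessive ray,

$$
h(x)=1+\int_x^\infty\frac{e^{2i\omega(x'-x)}-1}{2i\omega}\,V(x')h(x')\,dx' .
$$

For $|r|\ge r_1=4+1/|\omega|$, the exponential has modulus at most one, and $|\omega|^{-1}\int|V\,dx'|\le K$. Hence $|\psi_{\rm up}|+|r\partial_r\psi_{\rm up}|\le Ke^{K|\omega|}$ at $|r|=r_1$.

Continue along this circle to the positive real axis, and then to $r=4$. In the variable $\ln r$, the path has length $O(\ln r_1)$ and the growth rate is $O(1+|\omega|)$. Gronwall's inequality gives the bound $K(e^{|\omega|}/|\omega|)^K$ at $r=4$. Taking Wronskians proves Eq. (C1).

### 2. Refinement of the two bounds

Choose an integer $N\ge4K_0+4$. For $\tau\ge e^2$, set

$$
w(\omega)=z^N\exp\big[Nz\ln(z/\tau^2)\big],\qquad z=i\omega .
$$

We have $\mathrm{Re}\,z=\gamma$ and $\gamma+|\mathrm{Im}\,z|\,|\arg z|\ge|z|$. Therefore

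$$
|w|\le\big(|\omega|e^{-|\omega|}\big)^N\tau^{-N\gamma/2}\qquad(|\omega|\le\tau).
$$

After multiplication by $w$, every quantity in Eq. (C1) is bounded on this lower half-disc, uniformly in $\tau$. It is at most $Ke^{-\pi\tau}$ on $|\omega|=\tau$. Also $|w(\Omega)|\ge\tau^{-K}$.

For the lower bound, take $\rho=\tau=\ln(1/\delta)$ and apply Eq. (12) to $wZ_\pm$. The constant in Eq. (12) is uniform in $\rho$. Indeed, harmonic measure on $I_\pm$ is dominated by the half-plane Poisson kernel, and its angular density on the arcs is $O(1/\rho)$.

On the segments, the constants of Sec. IV A become at most $\tau^K$. On the arcs they are at most $e^{K\tau}$, which includes the Gronwall factor $\exp(|\omega|^{-1}\int V dx)$ in Eq. (7). Since $\mu_0=O(1/\tau)$, this factor contributes only a constant. We obtain

$$
\tau^{-K}\le\delta^{\mu_\pm}(E+|c|^2)^{1-\mu_\pm},
$$

with the sign chosen as in Sec. IV A. Equation (11) and $\delta^{O(1/\tau)}=e^{O(1)}$ give the lower bound in Eq. (20).

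For the upper bound, replace Eq. (8) by

$$
\Phi_\pm=(\omega/\Omega)^{\mp i\tau}\,w(\omega)/w(\Omega).
$$

Replace $D_\rho$ by the lower half-disc of radius $\tau$. The inner arc can be shrunk to zero because the integrands are bounded there. The products $A_\pm\Phi_\pm$ and $A_{\rm out}\Phi_\pm$ now obey Eq. (9) with $\eta=0$, up to a factor $\tau^K$. The constant in Eq. (10) and the principal parts in Sec. IV C grow at most polynomially in $\tau$. Equations (17) and (19) therefore hold with $\eta=0$ and prefactors $\tau^K$. Eliminating $\tau$ completes the proof of Theorem 1.

## Appendix D: Bound for oscillatory Gaussian data

Write $\Omega=\omega_R-i\omega_I$. The notation $X\lesssim Y$ means $X\le e^{o(\sigma^2)}Y$. The amplitudes $c$ are bounded, because $\|y\|\le1$ and $\epsilon\to0$. Up to a factor that scales as a power of $\sigma$,

$$
\hat f=\omega\,e^{-i\omega d\sigma^2}e^{-\sigma^2(\omega^2+\nu^2)/2}\cosh(\sigma^2\nu\omega).\tag{D1}
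$$

*Trailing edge.* Equation (22) gives $e^{-\sigma^2d^2/2}\lesssim\|f\|_+\le\epsilon$.

*Low frequencies.* We show that $\epsilon_0=e^{-\sigma^2\nu^2/2}\lesssim\epsilon$. We may assume $\epsilon\le\epsilon_0$. Fix a small $\eta>0$, and consider the domain $\rho_0D_\rho$ and the point $\omega_*=\rho_0e^{-i\pi/4}$.

First choose $\rho$ so that $\mu_0<\eta$ and $\mu_\pm>1/5$ at $\omega_*$. Then choose $\rho_0$ small, with $J(\omega_*)\neq0$, so that $\hat p$ is regular on the closed domain and, for large $\sigma$,

$$
|\hat f|\le\epsilon_0e^{\eta\sigma^2}\ \text{ on the domain},\qquad|\hat f(\omega_*)|\ge\epsilon_0e^{-\eta\sigma^2}.
$$

Let $Z_\pm=A_{\rm out}\hat f-A_\pm(G+\hat p)$. On the real axis, $G+\hat p$ differs from $R\hat f$ by the transform of the residual. Thus $N_\pm\le K\epsilon$, $N_\mp\le K\epsilon_0e^{\eta\sigma^2}$ and $N_0\le K$. Equation (12) gives

$$
|Z_\pm(\omega_*)|\le K(\epsilon/\epsilon_0)^{1/5}\epsilon_0^{1-\eta}e^{\eta\sigma^2}.
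$$

Since $A_+Z_--A_-Z_+=J\hat f$, it follows that $(\epsilon/\epsilon_0)^{1/5}\ge K^{-1}\epsilon_0^\eta e^{-2\eta\sigma^2}$. As $\eta$ is arbitrary, the claim follows. Together with the trailing-edge bound,

$$
e^{-\sigma^2b^2/2}\lesssim\epsilon,\qquad b=\min(d,\nu).\tag{D2}
$$

*Mode amplitude.* Let $f_<$ be the part of $f$ at $v<0$, and let $G$ now refer to its signal. The residual of that signal has norm at most $\epsilon$. The function

$$
Z=(\omega+\bar\Omega)\big[A_{\rm out}\hat f_<-A_+(G+\hat p)\big]
$$

belongs to $H^2(D_\rho)$, and

$$
Z(\Omega)=2\omega_R\big[A_{\rm out}(\Omega)\hat f_<(\Omega)-\tfrac i2cA_+'(\Omega)\big].
$$

For large $\rho$ we have $\mu_+>1/2$. Since the zero of $A_+$ is simple, Eq. (12) gives

$$
|c|\le K\big(\epsilon^{1/2}+|\hat f_<(\Omega)|\big).\tag{D3}
$$

The envelope of $f(v)e^{i\Omega v}$ is $\exp[-\sigma^2d^2/2+(\omega_I-d)v-v^2/2\sigma^2]$. If $d\le\omega_I$, we integrate it over $v<0$. If $d>\omega_I$, we integrate it over $v>0$ and use Eq. (D1) for the full transform. This gives $|\hat f_<(\Omega)|\lesssim e^{-\sigma^2g/2}$, where

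$$
g=\begin{cases}d^2,&d\le\omega_I,\\ \min\{d^2,\ 2\omega_Id-\omega_I^2+(\nu-\omega_R)^2\},&d>\omega_I .\end{cases}
$$

If $g=d^2$ or $b\le\omega_I$, then $g\ge b^2$. Otherwise put $z=\omega_R/b\in(0,1/q)$. Then

$$
\frac g{b^2}\ge2qz-q^2z^2+\max(1-z,0)^2\ge\frac{2q}{1+q},
$$

the minimum being attained at $z=1/(1+q)$. Finally, $2q/(1+q)\le1/2$ for $q\le1/3$. Equations (D2) and (D3) now prove Proposition 1.
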